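# Scaling Limits of Distributed Frequency Control through MTDC Grids

Claude

*Autonomous unpublished manuscript*

**Abstract.** Distributed secondary controllers can restore the frequencies of AC areas joined by a multi-terminal HVDC (MTDC) grid while sharing generation optimally. We determine how well a linear controller with fixed gains can do this on large grids. Suppose that the controller stores its states in the areas, keeps them bounded, and works from every initial state. We prove that its response time is at least of order $\lambda_2^{-2}$, where $\lambda_2$ is the algebraic connectivity. Its worst-case overshoot on grids of size $N$ is at least $N^{\alpha^*-o(1)}$, where $\alpha^*=\sin^2(\pi/8)$. These limits hold for every controller order and every choice of gains, also in AC networks, and one controller attains both. For the MTDC controller of Andreasson et al. the lower bounds rise to $\lambda_2^{-3}$ and $N^{1/4-o(1)}$. We then construct a controller that also stores states on the links. Its peaks are bounded independently of the grid, and its response time is of order $\lambda_2^{-1}$, which is optimal on rings.

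## I. Introduction

An MTDC grid lets asynchronous AC areas draw on one another's frequency reserves. Distributed control suits this task because each area talks only to its neighbors, and areas can be added without retuning. This is an argument about large systems, and it raises a quantitative question. As the grid grows, how quickly can reserves be shared, and how large do the transients become?

In [1], Andreasson et al. combine distributed integral control of the generators with converters that emulate an AC network. They prove stability under a damping condition and optimality in a limit of the gains. More general hybrid networks are treated in [2]. These designs build on distributed averaging PI (DAPI) control [3], [4]. Its scalability has mainly been studied through $\mathcal H_2$ norms, with favorable results: in [5] and [6] the norm per node is bounded independently of the network. Known obstacles to scalability concern relative measurements [7], measurement noise [8], and the instability of high-order or directed consensus [9]. They do not say what exact dispatch itself costs.

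The closest earlier work is on dynamic average consensus. The proportional estimator is fast but must be initialized, while the PI estimator of [10] needs no initialization but is slower; see [11]. A nonlinear way around this trade-off is given in [12]. These works compare particular algorithms. We know of no earlier lower bound that covers all linear ones.

We prove such bounds and show that they are sharp. A *node controller* is one that stores its states in the areas. The results are as follows.

| Controller | Response time | On a ring of $n$ areas | Worst-case overshoot |
|---|---|---|---|
| That of [1], any gains | $\gtrsim\lambda_2^{-3}$ | $\gtrsim n^6$ | $\ge N^{1/4-o(1)}$ |
| Best node controller | $\asymp\lambda_2^{-2}$ | $\asymp n^4$ | $N^{0.146\ldots+o(1)}$ |
| New controller with link states | $\lesssim\lambda_2^{-1}$ | $\asymp n^2$, optimal | $O(1)$ |

Our controllers borrow the idea of serial consensus from Hansson and Tegling [13]. Link states already appear in primal-dual frequency control, for example in [14]. The overshoot bound rests on the classical fact that a tree Laplacian has complex spectrum in $\ell^p$ [15]. The failure of the maximum principle for squared graph Laplacians is studied in [16].

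Section II sets up the problem, and Section III states the limits. Section IV gives controllers that attain them. Sections V and VI extend the limits to AC networks and to wider controller classes. Section VII evaluates an example, and Section VIII concludes. The main proofs are in the Appendix.

## II. Model and problem setup

### A. Notation

A *network* is a connected undirected graph on $n\ge2$ nodes, with ratings $\mu_i\ge1$ and line weights $w_{ij}=w_{ji}>0$ such that $\sum_jw_{ij}\le\mu_i$. Its *size* is $N=\sum_i\mu_i$. For node variables $x$ and link variables $z_{ij}=-z_{ji}$, put
$$(\nabla x)_{ij}=x_i-x_j,\qquad(\operatorname{div}z)_i=\frac1{\mu_i}\sum_jw_{ij}z_{ij},\qquad\Lambda=\operatorname{div}\nabla .$$
We write $\bar x=N^{-1}\sum_i\mu_ix_i$ and $\|x\|_p^p=\sum_i\mu_i|x_i|^p$, so that
$$\|x\|_\infty\le\|x\|_p\le N^{1/p}\|x\|_\infty .$$
The Laplacian $\Lambda$ is self-adjoint for $\|\cdot\|_2$, with eigenvalues $0=\lambda_1<\lambda_2\le\dots\le\lambda_n\le2$. Moreover, $\|\Lambda\|_\infty\le2$ and $\|e^{-t\Lambda}\|_\infty\le1$ for $t\ge0$.

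A *ring* is a cycle with $\mu_i=1$ and $w_{ij}=1/2$. It has $\lambda_2=1-\cos(2\pi/n)$. Constants called $c$, and those implied by $O(\cdot)$, may depend on the controller but never on the network.

### B. Model and objective

We use the linearized model of [1]:
$$m_i\dot\omega_i=u_i+d_i-P_i,\qquad C_i\dot V_i=P_i-(\Lambda V)_i .\tag{1}$$
Here $\omega_i$ is the frequency of area $i$ and $V_i$ is its DC voltage. The controlled generation is $u_i$, the uncontrolled power is $d_i$, and the converter injects $P_i$ into the DC grid. All variables are deviations from a nominal operating point, and powers are measured per unit of $\mu_i$. The weights $w_{ij}$ are proportional to the line conductances, and the bound on their sums fixes the unit of voltage.

We take the generation cost $\sum_i\mu_iu_i^2$ and the voltage cost $\sum_i\mu_iV_i^2$. As in [1], the first is minimized subject to power balance, and the second is then minimized over the remaining freedom. The minimizers satisfy
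$$u^*=-\bar d\,1_n,\qquad\Lambda V^*=d-\bar d\,1_n,\qquad\overline{V^*}=0 .$$

**Objective 1.** For every constant $d$ and every initial state of the plant and the controller, the state stays bounded, and $\omega\to0$, $u\to u^*$ and $V\to V^*$.

*Remark 1.* Allowing every initial state lets areas join or leave without a coordinated reset. Boundedness excludes controller states that drift forever under a constant load.

### C. Controllers and performance measures

For the lower bounds it suffices to consider areas with equal $m_i=m$ and $C_i=C$. A *node controller* is a controller whose closed loop has the form
$$\dot x=A(\Lambda)x+B(\Lambda)d,\qquad u=H(\Lambda)x+J(\Lambda)d .\tag{2}$$
Each area holds $\nu$ components of $x$. The symbol $A(\Lambda)$ stands for $\sum_k\Lambda^k\otimes A_k$, where $A(\lambda)=\sum_kA_k\lambda^k$ is a real matrix polynomial that does not depend on the network. The same holds for $B$, $H$ and $J$.

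The order $\nu$ and the number of communication hops are arbitrary, and the controller may even measure $d$. With communication weights proportional to the line weights, the controllers of [1], [3] and [4] are of this form. Put
$$h(s,\lambda)=J(\lambda)+H(\lambda)(sI-A(\lambda))^{-1}B(\lambda).$$
If $\Lambda d=\lambda d$ and $x(0)=0$, then $u(t)=\chi(t)d$, where $\chi$ has Laplace transform $h(s,\lambda)/s$.

For any controller, let a load step $d$ act on the system at rest. The *response time* and the *overshoot* are
$$T=\sup_{d\ne0}\frac{\int_0^\infty\|u(t)-u^*\|_2\,dt}{\|d\|_2},\qquad\Gamma=\sup_{d\ne0}\,\sup_{t\ge0}\frac{\|u(t)\|_\infty}{\|d\|_\infty}.$$
The first is the integrated dispatch error per unit of load. The second is the reserve needed in an area per unit of the largest load step. We write $\Gamma(N)$ for the supremum of $\Gamma$ over networks of size at most $N$.

## III. Limits of distributed frequency control

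### A. Response time

**Theorem 1.** *For every node controller there are $c,\lambda_0>0$ with the following property. On every network with $\lambda_2\le\lambda_0$ on which the controller meets Objective 1,*
$$T\ge c\,\lambda_2^{-2}.$$

The proof shows that one factor of $\Lambda$ is needed to keep the marginal modes from drifting. A second is needed to hide their initial values from the generators.

*Remark 2.* Both requirements matter, already for pure averaging. The scheme $u=p-d$, $\dot p=-\Lambda u$ converges at rate $\lambda_2$, but it is correct only if $\bar p(0)=0$. The scheme $u=\Lambda p-d$, $\dot p=-u$ converges at rate $\lambda_2$ from every initial state, but $p$ is unbounded when $\bar d\ne0$.

### B. Overshoot

Let $\alpha^*=\sin^2(\pi/8)=(2-\sqrt2)/4$.

**Theorem 2.** *Let a node controller meet Objective 1 on all rings. For every $\alpha<\alpha^*$ there is $c>0$ such that $\Gamma(N)\ge cN^\alpha$ for all large $N$.*

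*Such peaks occur on planar networks with $\mu_i=1$ and degree at most five. They are caused by load steps with $\|d\|_\infty\le2$, $u^*=0$ and $\|V^*\|_\infty\le2$.*

Thus the old and new operating points are close in every coordinate, and the large peak is purely transient.

The proof uses the next lemma. Write $h=b/a$ with coprime polynomials in $(s,\lambda)$. Since $a$ divides $\det(sI-A(\lambda))$, we may take it monic in $s$.

**Lemma 1.** *Let $|\psi|<\pi/2$. Suppose that $a(\cdot,\lambda)$ has a root with positive real part for all small complex $\lambda\ne0$ with argument close enough to $\psi$. Then the conclusion of Theorem 2 holds with $\alpha=(1-|\sin\psi|)/2$.*

The eigenvalues of $\Lambda$ are real. The lemma shows that instability at complex $\lambda$ nevertheless reappears as transient growth.

### C. The controller of Andreasson et al.

For identical areas, the controller of [1] is
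$$\begin{aligned}u&=-K^d\omega-\tfrac{K^VK^I}{K^\omega}\eta,&\dot\eta&=K^I\omega-k_\eta\Lambda\eta,\\P&=K^\omega\omega-K^VV+k_\phi\Lambda\phi,&\dot\phi&=\tfrac{K^\omega}{K^V}\omega-\gamma\phi .\end{aligned}\tag{3}$$
If $\gamma>0$, the equilibrium dispatch is not exactly optimal. We therefore take $\gamma=0$, as in the simulations of [1]. Put $\kappa=K^V(K^I)^2/K^\omega$.

**Corollary 3.** *For all positive gains and every network, the controller (3) with $\gamma=0$ has*
$$T\ge\frac{K^V(K^V+\lambda_2)(\kappa+K^dk_\eta\lambda_2)}{K^\omega k_\phi k_\eta\,\lambda_2^3}.\tag{4}$$
*Moreover, for every $\alpha<1/4$ there is $c>0$ such that $\Gamma(N)\ge cN^\alpha$ for large $N$.*

*Proof.* Let $G=K^d(s+k_\eta\lambda)+\kappa$ and $Q=Cs+\lambda+K^V$. Eliminating variables in (1) and (3) gives $h=-sQG/a_0$, where
$$a_0=sQ\big(ms(s+k_\eta\lambda)+G\big)+K^\omega(Cs+\lambda)(s+k_\eta\lambda)\big(s+\tfrac{k_\phi}{K^V}\lambda\big).$$
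Let $d$ be an eigenvector for $\lambda_2$. If $T<\infty$, then $T\ge|\int_0^\infty\chi\,dt|=\lim_{s\downarrow0}|h(s,\lambda_2)/s|$, which is (4).

Next, $\partial_sa_0(0,0)=K^V\kappa$, and $a_0(0,\lambda)$ is a positive multiple of $\lambda^3$. Hence $a_0$ has a root $s(\lambda)=-c\lambda^3(1+O(\lambda))$ with $c>0$. The numerator $sQG$ does not vanish there for small $\lambda\ne0$. Lemma 1 therefore applies for every $\psi\in(\pi/6,\pi/2)$, and we let $\psi\downarrow\pi/6$. ∎

## IV. Controllers that attain the limits

### A. Controller structure

We now allow arbitrary $m_i,C_i>0$. Each area runs the local loops
$$\begin{aligned}u_i&=P_i-\hat d_i,\qquad\hat d_i=m_i(2\omega_i+\eta_i),\qquad\dot\eta_i=\omega_i,\\P_i&=(\Lambda V)_i+C_i(\dot v_i+v_i-V_i).\end{aligned}\tag{5}$$
The term $(\Lambda V)_i$ is the locally measured flow into the DC lines. The first line of (5) restores the frequency and estimates $d_i$. The second makes $V_i$ track a reference $v_i$.

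The reference is driven by $\xi=\Lambda V-\hat d$, which equals the marginal generation cost in steady state, up to a constant factor. The *node design* uses node states $r$ and $y$:
$$v=\Lambda r,\qquad\dot r=\Lambda y,\qquad\dot y=-2\Lambda\xi-3\Lambda^2y .\tag{6}$$
The *link design* uses link states $r$ and $z$, and a node state $y$:
$$\begin{aligned}v&=\operatorname{div}r,&\dot r&=\nabla y,\\\dot y&=\operatorname{div}z-6\Lambda y,&\dot z&=-\nabla(6\xi+11\Lambda y).\end{aligned}\tag{7}$$
Each link state is stored at one end of its link and reported to the other. Both designs use information from at most two hops away, and $\dot v$ is available without differentiation. Neither design uses $N$ or $\lambda_2$.

### B. Stability and performance analysis

Let $\hat C=\max_iC_i$.

**Theorem 4.** *Both designs meet Objective 1 on every network.*

*(a) The link design (5), (7) has $T\le1+(4+6\hat C)/\lambda_2$. After a load step from rest, at all times,*
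$$|\omega_i|\le|d_i|/m_i,\qquad\|V\|_\infty\le11\|V^*\|_\infty,$$
$$\max\{\|u\|_\infty,\|P\|_\infty\}\le(12+16\hat C)\|d\|_\infty .$$

*(b) The node design (5), (6) has $T\le1+(4+6\hat C)/\lambda_2^2$. For every $\alpha>\alpha^*$ there is $c$, depending only on $\alpha$, such that $\Gamma\le c(1+\hat C)N^\alpha$.*

Part (b) shows that the exponents in Theorems 1 and 2 are sharp. Part (a) shows that storing states on the links removes both limits.

## V. Generalization to AC networks

The proofs of Theorems 1 and 2 use only the form (2), boundedness, and $u\to u^*$. They therefore cover any linear model of the areas, including governors and converter dynamics. They also cover dynamic average consensus with no plant at all, and the synchronous AC network
$$\dot\delta=\omega,\qquad m\dot\omega=u+d-\Lambda\delta .$$
For this network we omit $V$ from Objective 1. The DAPI controller is $u=-K\omega-\eta$, $\dot\eta=\kappa\omega-k\Lambda\eta$, with $K,\kappa,k>0$.

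**Corollary 5.** *DAPI control meets Objective 1 and has $T=O(\lambda_2^{-2})$. Its response time is therefore optimal in order among node controllers. For all gains, $\Gamma(N)\ge N^{\alpha^*-o(1)}$.*

*Proof.* The characteristic polynomial of a mode is
$$a_0=ms^3+(K+mk\lambda)s^2+(\lambda+Kk\lambda+\kappa)s+k\lambda^2 .$$
The transform of $\chi$ is $-(K(s+k\lambda)+\kappa)/a_0$. By the Routh test, $a_0$ is Hurwitz for $\lambda>0$. For $\lambda=0$, we have $\omega\to0$ and $u\to-d$ exponentially, so $\delta$ is bounded. This gives Objective 1.

As $\lambda\to0$, one root is $-(k/\kappa)\lambda^2(1+O(\lambda))$, and the other two stay in a compact subset of the open left half plane. Together with compactness away from $\lambda=0$, this gives $|\chi(t)|=O(e^{-c\lambda^2t})$ uniformly for $0<\lambda\le2$. Hence $T=O(\lambda_2^{-2})$. The remaining claims follow from Theorems 1 and 2. ∎

## VI. Generalization to wider controller classes

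### A. Gains that depend on the local topology

Consider a linear closed loop with $\nu$ states per area and a fixed range $\ell$. Call it *anonymous* if the coefficients coupling area $j$ into area $i$ have two properties. They vanish when $j$ is more than $\ell$ hops from $i$. Otherwise they depend only on the isomorphism type of the weighted and rated ball of radius $\ell$ around $i$, with $j$ marked. This permits, for example, degree-dependent gains and communication weights that differ from the conductances.

**Corollary 6.** *An anonymous controller that meets Objective 1 on all rings has $T\ge cn^4$ on large rings.*

*Proof.* For $n>2\ell+1$, the coefficients depend only on the distance between $i$ and $j$. For $1\le k\le\ell$, the matrix that marks pairs at distance $k$ is $2\mathsf T_k(I-\Lambda)$, where $\mathsf T_k$ is the Chebyshev polynomial. On these rings the closed loop thus has the form (2), and Theorem 1 applies. ∎

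### B. Controllers with link states

On a ring, assign the states of link $(i,i+1)$ to area $i$. A linear controller of fixed order and range, with states on nodes or links, then gives
$$\dot x_i=\sum_{|k|\le\ell}(A_kx_{i+k}+B_kd_{i+k}),\qquad u_i=\sum_{|k|\le\ell}(H_kx_{i+k}+J_kd_{i+k}),\tag{8}$$
with real matrices that do not depend on $n$.

**Theorem 7.** *Suppose that (8), started from rest, gives $u\to u^*$ for every constant $d$ on every ring. Then $T\ge cn^2$ for large $n$.*

This bound assumes neither bounded states nor recovery from other initial states. By Theorem 4(a), the link design attains it.

## VII. Numerical example

We evaluate the bounds with the gains of [1], namely $K^\omega=1501$, $K^V=80$, $K^d=9$, $K^I=3.35$, $k_\eta=5$ and $k_\phi=15$. The grid is a cycle of lines with resistance $R=0.0586$ p.u. and terminal capacitance $0.375\times10^{-3}$ p.u., and communication runs along the lines. Then $\lambda_2=(2/R)(1-\cos(2\pi/n))$. Neither (4) nor the bound on $T$ in Theorem 4(a) uses the normalization of the weights, so both apply directly.

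| $n$ | $\lambda_2$ | $T$ for (3) | $T$ for the link design |
|---|---|---|---|
| 6 | 17.1 | $\ge0.01$ s | $\le1.3$ s |
| 100 | 0.0673 | $\ge670$ s | $\le61$ s |
| 300 | 0.00749 | $\ge1.2\times10^5$ s | $\le540$ s |

The slow mode of (3) is invisible with six terminals and dominant with a hundred. The individual values depend on the tuning, but the growth rates do not.

## VIII. Conclusions

The place where a distributed controller stores its states determines how well it scales. With bounded states in the areas and no initialization, the best response time has order $\lambda_2^{-2}$, and the best overshoot exponent is $\sin^2(\pi/8)$. With states on the links, the response time drops to order $\lambda_2^{-1}$ and the peaks are bounded independently of the grid.

The lower bounds concern linear time-invariant controllers with fixed gains, and their constants depend on the controller. They do not exclude good performance up to a prescribed grid size, nor do they cover controllers retuned for each grid. The upper bounds are for the linearized model (1). The corresponding limits under nonlinear control and capacity constraints are left open.

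## Appendix

### A. Two lemmas

**Lemma 2.** *Suppose that, for every constant $d\in\mathbb R$, all solutions of $\dot x=A(0)x+B(0)d$ are bounded and satisfy $H(0)x+J(0)d\to-d$. Then, for every small enough $\varepsilon>0$, the following hold as $\lambda\downarrow0$.*

*(a) $h(s,\lambda)=-1+O(\lambda)$, uniformly for $\varepsilon\lambda/2\le|s|\le\varepsilon\lambda$.*

*(b) The eigenvalues of $A(\lambda)$ in $|s|<\varepsilon\lambda$ have sum $O(\lambda^2)$.*

*Proof.* Let $\Pi(\lambda)$ be the Riesz projector of $A(\lambda)$ for a small fixed circle that encloses no eigenvalue of $A(0)$ except possibly zero. It is analytic near $\lambda=0$. The hypotheses give three identities.

- Boundedness for $d=0$ excludes Jordan blocks at zero, so $A(0)\Pi(0)=0$.
- Then $\frac d{dt}\Pi(0)x=\Pi(0)B(0)d$, so boundedness gives $\Pi(0)B(0)=0$.
- For $d=0$, every point in the range of $\Pi(0)$ is an equilibrium, and its output must vanish. So $H(0)\Pi(0)=0$.

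Hence $A\Pi=\lambda\hat A$, $\Pi B=\lambda\hat B$ and $H\Pi=\lambda\hat H$, with $\hat A,\hat B,\hat H$ analytic. Consequently,
$$h(s,\lambda)=h_0(s,\lambda)+\lambda\,\hat H(\lambda)\big(\tfrac s\lambda I-\hat A(\lambda)\big)^{-1}\hat B(\lambda),$$
where $h_0=J+H(sI-A)^{-1}(I-\Pi)B$ is analytic near $(0,0)$. Since $h(s,0)=h_0(s,0)$, the final value theorem gives $h_0(0,0)=-1$.

Take $\varepsilon$ smaller than the modulus of every nonzero eigenvalue of $\hat A(0)$. For small $\lambda$, the resolvent $(\zeta I-\hat A(\lambda))^{-1}$ is bounded on $\varepsilon/2\le|\zeta|\le\varepsilon$. This proves (a).

The sum in (b) equals
$$\frac\lambda{2\pi\mathrm i}\oint_{|\zeta|=\varepsilon}\zeta\,\operatorname{tr}\big(\zeta I-\hat A(\lambda)\big)^{-1}d\zeta .$$
The integral is analytic in $\lambda$. It vanishes at $\lambda=0$, where the only enclosed eigenvalue is zero. This proves (b). ∎

**Lemma 3.** *Let $\chi$ be integrable on $[0,\infty)$, with rational Laplace transform $E$. Suppose that $|sE(s)+1|\le1/2$ for $\varrho/2\le|s|\le\varrho$. Let $p_1,\dots,p_k$ be the poles of $E$ in $|s|<\varrho$, with multiplicity, and put $\Delta=\sum_j|\operatorname{Re}p_j|$. Then $k\ge1$ and*
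$$\int_0^\infty|\chi|\,dt\ge\frac1{4\Delta}-\frac8\varrho .$$

*Proof.* All poles of $E$ have negative real part. Let $E_0$ be the sum of the principal parts of $E$ at the $p_j$, and let $e_0=\lim_{s\to\infty}sE_0(s)$. Then $e_0=\frac1{2\pi\mathrm i}\oint_{|s|=\varrho}E\,ds$, so $|e_0|\ge1/2$ and $k\ge1$.

On the annulus, $|E(s)|\le2/|s|$. Cauchy's formula on the outer circle gives $|E-E_0|\le8/\varrho$ for $|s|\le3\varrho/4$. On the inner circle it gives $|E_0|\le8/\varrho$ for $|s|\ge3\varrho/4$. Therefore
$$\sup_{\theta\in\mathbb R}|E_0(\mathrm i\theta)|\le\int_0^\infty|\chi|\,dt+\frac8\varrho .\tag{9}$$

Let $\beta(s)=\prod_j(s+\bar p_j)/(s-p_j)$, where the bar denotes complex conjugation. On the imaginary axis $|\beta|=1$, so
$$|1-\beta|^2=(1-\beta)+(1-1/\beta).$$
Both $E_0(1-\beta)$ and $E_0(1-1/\beta)$ are $O(s^{-2})$ at infinity. The first has no poles in the right half plane. In the left half plane, the second has the same principal parts as $E_0$. Closing the two contours on the respective sides gives
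$$e_0=\frac1{2\pi}\int_{\mathbb R}E_0(\mathrm i\theta)\,|1-\beta(\mathrm i\theta)|^2d\theta .$$
Similarly, integrating $(1-\beta)(1-1/\beta)$ and closing to the left gives
$$\frac1{2\pi}\int_{\mathbb R}|1-\beta(\mathrm i\theta)|^2d\theta=\lim_{s\to\infty}s(1-\beta(s))=2\Delta .$$
Thus $1/2\le2\Delta\sup_\theta|E_0(\mathrm i\theta)|$, and (9) completes the proof. ∎

### B. Proof of Theorem 1

Apply Objective 1 to loads and initial states that are the same in all areas. This gives the hypothesis of Lemma 2. Fix a small $\varepsilon$ as in that lemma.

Let $d$ be an eigenvector for $\lambda=\lambda_2$. Then $u^*=0$ and $u=\chi d$. The function $\chi$ is an exponential polynomial that tends to zero, so it is integrable. By Lemma 2(a), its transform $E=h/s$ satisfies the hypothesis of Lemma 3 with $\varrho=\varepsilon\lambda$, once $\lambda$ is small.

The poles of $E$ are eigenvalues of $A(\lambda)$, with at most their algebraic multiplicities. All eigenvalues of $A(\lambda)$ have nonpositive real part, because the state is bounded. Lemma 2(b) therefore gives $\Delta=O(\lambda^2)$. Hence
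$$T\ge\frac1{4\Delta}-\frac8{\varepsilon\lambda}\ge\frac c{\lambda^2}$$
for all sufficiently small $\lambda$. ∎

### C. Proof of Lemma 1

Put $\alpha=(1-|\sin\psi|)/2$. For small $\sigma>0$, let $q=e^{2\sigma}\le2$ and
$$\lambda_*=1-\frac{\cos(\sigma e^{\mathrm i\psi})}{\cosh\sigma}=\sigma^2e^{\mathrm i\psi}\cos\psi+O(\sigma^4).$$
The polynomials $a(\cdot,\lambda)$ and $b(\cdot,\lambda)$ have a common root for only finitely many $\lambda$. We can therefore fix $\sigma$ and $s_*$ such that
$$\operatorname{Re}s_*>0,\qquad a(s_*,\lambda_*)=0,\qquad\lambda_*b(s_*,\lambda_*)\ne0 .$$

*The network.* Take layers $j=0,\dots,L$, where layer $j$ has $n_j=\lceil q^j\rceil$ nodes of rating one. Identify these nodes with the $n_j$ equal subintervals of $[0,1)$. Put $W_j=q^{j+1}/(1+q)$. Join a node of layer $j$ to a node of layer $j+1$ when their intervals overlap, with weight $W_j$ times the length of the overlap.

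The graph is connected and planar. Since $n_j\le n_{j+1}\le2n_j$, its degree is at most five. A node in an interior layer has total weight $W_j/n_j$ forward and $W_{j-1}/n_j$ backward. These sum to $q^j/n_j\le1$, and the end layers obey the same bound. The size of the network is of order $q^L$.

*An approximate eigenvector.* Let $f$ take a constant value $f_j$ on layer $j$. Set $f_0=1$, and determine $f_1,\dots,f_L$ by requiring $\Lambda f=\lambda_*f$ on layers $0,\dots,L-1$. For $j\ge1$ this reads
$$qf_{j+1}=(1+q)\big(1-\lambda_*n_jq^{-j}\big)f_j-f_{j-1}.$$
Here $n_jq^{-j}=1+O(q^{-j})$. The limiting recursion has the distinct characteristic roots $\exp(-\sigma\pm\mathrm i\sigma e^{\mathrm i\psi})$, whose larger modulus is $q^{-\alpha}$. In the maximum norm of the corresponding eigenbasis, the $j$th transfer matrix has norm at most $q^{-\alpha}(1+O(q^{-j}))$. Hence $f_j=O(q^{-\alpha j})$.

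The residual $\rho=(\Lambda-\lambda_*I)f$ is supported on layer $L$. Thus
$$\|f\|_\infty\ge1,\qquad\|\rho\|_\infty=O(q^{-\alpha L}).$$

*The peak.* Let $F(t)$ be the real matrix that maps a vector $g$ to the response $u(t)$ to the load step $d=\Lambda g$. Let $M=\sup_t\|F(t)\|_\infty$, which we may assume finite. Then
$$Y(s)=s\int_0^\infty e^{-st}F(t)\,dt$$
is analytic for $\operatorname{Re}s>0$. The identity $Y(s)a(s,\Lambda)=\Lambda b(s,\Lambda)$ holds for large $\operatorname{Re}s$, and hence at $s_*$. Also $\|Y(s_*)\|_\infty=O(M)$.

Since $\|\Lambda\|_\infty\le2$, every fixed polynomial $p$ satisfies $p(\Lambda)f=p(\lambda_*)f+O(\|\rho\|_\infty)$. Applying the identity to $f$ therefore gives
$$|\lambda_*b(s_*,\lambda_*)|\,\|f\|_\infty=O\big((1+M)\|\rho\|_\infty\big).$$
Thus $M\ge cq^{\alpha L}$ for large $L$.

So some real $g$ with $\|g\|_\infty\le1$ produces a peak of at least this order. The load $d=\Lambda g$ has $\|d\|_\infty\le2$, $u^*=0$ and $V^*=g-\bar g1_n$. Finally, take $L$ maximal subject to the size being at most $N$. ∎

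### D. Proof of Theorem 2

Let $\lambda$ be the algebraic connectivity of a large ring. Since $\chi\to0$, the function $h(\cdot,\lambda)$ is analytic at zero and vanishes there. By Lemma 2(a) and the maximum principle applied to $h+1$, it has a pole in $0<|s|<\varepsilon\lambda$. This holds for every small $\varepsilon$, once the ring is large enough.

Near $\lambda=0$, the roots of $a$ are given by finitely many Puiseux series. The preceding paragraph shows that one of them has the form
$$s(\lambda)=s_1\lambda^k(1+o(1)),\qquad s_1\ne0,\quad k>1\text{ rational}.$$
Let $k_0$ be the denominator of $k$ in lowest terms. Continuing the series around the origin shows that $s_1$ may be multiplied by any $k_0$th root of unity.

Fix $\psi_0\in(\pi/4,\pi/2)$. We claim that, for some $|\psi|\le\psi_0$, one of these leading terms has positive real part on the ray $\arg\lambda=\psi$.

- If $k_0=1$, then $k\ge2$. The argument of the leading term then sweeps an interval longer than $\pi$ as $\psi$ ranges over $[-\psi_0,\psi_0]$.
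- If $k_0\ge2$, one leading term has nonnegative real part at $\psi=0$. An arbitrarily small change of $\psi$ makes it positive.

Positivity is an open condition, so Lemma 1 applies, with exponent at least $(1-\sin\psi_0)/2$. This tends to $\alpha^*$ as $\psi_0\downarrow\pi/4$. ∎

### E. Proof of Theorem 4

*Convergence.* From (1) and (5),
$$\ddot\eta_i+2\dot\eta_i+\eta_i=d_i/m_i,\qquad\dot V-\dot v=-(V-v).$$
Hence $\omega\to0$, $\hat d\to d$ and $V-v\to0$, all exponentially. Put $\tilde d=\hat d-\Lambda(V-v)$, so that $\xi=\Lambda v-\tilde d$. Eliminating the other controller states gives, for the node and link designs respectively,
$$\ddot v+3\Lambda^2\dot v+2\Lambda^4v=2\Lambda^3\tilde d,$$
$$\dddot v+6\Lambda\ddot v+11\Lambda^2\dot v+6\Lambda^3v=6\Lambda^2\tilde d .$$
In both cases $\bar v=0$ identically. For an eigenvalue $\lambda>0$, the characteristic roots are $-\lambda^2,-2\lambda^2$ in the first case and $-\lambda,-2\lambda,-3\lambda$ in the second.

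Thus $v\to V^*$ and $\dot v,\ddot v\to0$ exponentially. It follows that $\xi\to u^*$, and that $u_i=\xi_i+C_i\dot V_i\to u_i^*$.

The derivative $\dot v$ equals $\Lambda^2y$ or $\Lambda y$, so $\nabla y\to0$ exponentially. In the link design, $\dot y$ has zero mean and $\Lambda\dot y=\ddot v$. By (6) and (7), the derivatives of all controller states therefore decay exponentially. So all states converge, and Objective 1 holds.

*Step responses.* Start from rest. Then $V=v$, $\omega_i=te^{-t}d_i/m_i$ and $\hat d=(1+(t-1)e^{-t})d$. Let $g(t)=(2-t)e^{-t}$, so that
$$\hat d=(g*1)\,d,\qquad\int_0^\infty|g|\,dt=1+2e^{-2}<1.28 .$$
Put $k=1$ for the link design and $k=2$ for the node design. Partial fractions give
$$V=g*(\Phi V^*),\qquad\Phi(t)=\big(I-e^{-t\Lambda^k}\big)^{4-k}.$$
Consequently,
$$\Lambda V=g*(\Phi d),\qquad\dot V=g*(\dot\Phi V^*),$$
$$\dot\Phi V^*=(4-k)\Lambda^{k-1}e^{-t\Lambda^k}\big(I-e^{-t\Lambda^k}\big)^{3-k}d .\tag{10}$$

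*Response time.* With $d^\circ=d-\bar d1_n$ and $C=\operatorname{diag}(C_i)$,
$$u-u^*=g*\big((\Phi-I)d^\circ\big)+C\dot V-(t-1)e^{-t}\bar d1_n .$$
The spectral theorem gives
$$\|(\Phi-I)d^\circ\|_2\le3e^{-\lambda_2^kt}\|d\|_2,\qquad\|\dot\Phi V^*\|_2\le4e^{-\lambda_2^kt}\|d\|_2 .$$
Integrating, we obtain $T\le2/e+1.28(3+4\hat C)\lambda_2^{-k}$. This implies both bounds on $T$.

*Peaks for the link design.* Since $\|e^{-t\Lambda}\|_\infty\le1$, we have $\|\Phi\|_\infty\le8$ and $\|\dot\Phi V^*\|_\infty\le12\|d\|_\infty$. Also $\|\hat d\|_\infty\le1.14\|d\|_\infty$. Part (a) now follows from $P=\Lambda V+C\dot V$ and $u=P-\hat d$.

*Peaks for the node design.* Expand the powers in $\Phi$ and in (10). It then suffices to show that $\sup_t\|e^{-t\Lambda^2}\|_\infty\le cN^\alpha$, and we may assume $\alpha^*<\alpha\le1/2$.

We use the following theorem of Liskevich and Perelmuter [17]; see also [18]. If $e^{-t\Lambda}$ is a symmetric Markov semigroup, then the numerical range of $\Lambda$ on $L^p$, $1<p<\infty$, lies in the sector
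$$|\arg\lambda|\le\psi_p:=\arcsin|1-2/p| .$$
Take $p=1/\alpha$. Then $\psi_p<\pi/4$, and we fix $\psi\in(\psi_p,\pi/4)$. The resolvent is bounded by the reciprocal distance to the numerical range. Hence $\|(\lambda I-\Lambda)^{-1}\|_p\le c/|\lambda|$ for $|\arg\lambda|\ge\psi$, with $c$ depending only on $\alpha$.

Write $e^{-t\Lambda^2}$ as a Cauchy integral over the rays $\arg\lambda=\pm\psi$, $|\lambda|\ge t^{-1/2}$, joined by the circular arc that passes to the left of the origin. On the arc, $|e^{-t\lambda^2}|\le e$. On the rays, $|e^{-t\lambda^2}|=e^{-t|\lambda|^2\cos2\psi}$. So $\|e^{-t\Lambda^2}\|_p$ is bounded independently of $t$ and of the network. The inequality $\|\cdot\|_\infty\le N^{1/p}\|\cdot\|_p$ for operator norms completes the proof. ∎

### F. Proof of Theorem 7

Let $h(s,\theta)$ be the transfer function of (8) for the Fourier mode $d_j=e^{\mathrm ij\theta}$. Write $h=b/a$, where $a$ and $b$ are coprime polynomials in $s$ over the Laurent polynomials in $e^{\mathrm i\theta}$, and $a$ is monic in $s$.

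For all but finitely many $e^{\mathrm i\theta}$, the roots of $a(\cdot,\theta)$ are poles of $h(\cdot,\theta)$. If $e^{\mathrm i\theta}$ is a root of unity, the step response converges, so these poles have negative real part. By density and continuity, all roots of $a(\cdot,\theta)$ have nonpositive real part for every real $\theta$.

We have $h(s,0)\to-1$ as $s\to0$. Fix $\varrho>0$ such that $a(\cdot,0)$ has no roots in $0<|s|\le\varrho$, and $|h(s,0)+1|\le1/4$ there. For small $\theta$, it follows that $|h(s,\theta)+1|\le1/2$ on $\varrho/2\le|s|\le\varrho$.

Let $S(\theta)$ be the sum of the roots of $a(\cdot,\theta)$ in $|s|<\varrho$. This function is analytic near zero and satisfies $S(0)=0$. Its real part is nonpositive for real $\theta$ of either sign. Hence $\operatorname{Re}S(\theta)=O(\theta^2)$.

Take $\theta=2\pi/n$, for which $u^*=0$. Lemma 3 applies with $\Delta=O(n^{-2})$ and gives $\int_0^\infty|\chi|\,dt\ge cn^2$. Splitting the load into its real and imaginary parts shows that this integral is at most $2T$. ∎

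## References

[1] M. Andreasson, R. Wiget, D. V. Dimarogonas, K. H. Johansson and G. Andersson, "Distributed frequency control through MTDC transmission systems," arXiv:1507.01958, 2015.

[2] J. D. Watson and I. Lestas, "Frequency and voltage regulation in hybrid AC/DC networks," arXiv:1812.10189, 2018.

[3] J. W. Simpson-Porco, F. Dörfler and F. Bullo, "Synchronization and power sharing for droop-controlled inverters in islanded microgrids," *Automatica*, vol. 49, 2013.

[4] C. Zhao, E. Mallada and F. Dörfler, "Distributed frequency control for stability and economic dispatch in power networks," *American Control Conference*, 2015.

[5] M. Andreasson, E. Tegling, H. Sandberg and K. H. Johansson, "Performance and scalability of voltage controllers in multi-terminal HVDC networks," arXiv:1609.06248, 2016.

[6] M. Andreasson, E. Tegling, H. Sandberg and K. H. Johansson, "Coherence in synchronizing power networks with distributed integral control," arXiv:1703.10425, 2017.

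[7] B. Bamieh, M. R. Jovanović, P. Mitra and S. Patterson, "Coherence in large-scale networks: Dimension-dependent limitations of local feedback," *IEEE Trans. Automatic Control*, vol. 57, 2012.

[8] E. Tegling and H. Sandberg, "Noise-induced limitations to the scalability of distributed integral control," arXiv:1802.03187, 2018.

[9] E. Tegling, B. Bamieh and H. Sandberg, "Scale fragilities in localized consensus dynamics," arXiv:2203.11708, 2022.

[10] R. A. Freeman, P. Yang and K. M. Lynch, "Stability and convergence properties of dynamic average consensus estimators," *IEEE Conference on Decision and Control*, 2006.

[11] S. S. Kia, B. Van Scoy, J. Cortés, R. A. Freeman, K. M. Lynch and S. Martínez, "Tutorial on dynamic average consensus," *IEEE Control Systems Magazine*, vol. 39, 2019.

[12] B. Van Scoy, R. A. Freeman and K. M. Lynch, "A fast robust nonlinear dynamic average consensus estimator in discrete time," *IFAC Workshop on Distributed Estimation and Control in Networked Systems*, 2015.

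[13] J. Hansson and E. Tegling, "Closed-loop design for scalable performance of vehicular formations," arXiv:2402.15208, 2024.

[14] A. Kasis, N. Monshizadeh and I. Lestas, "A distributed scheme for secondary frequency control with stability guarantees and optimal power allocation," arXiv:1806.11449, 2018.

[15] M. Cowling, S. Meda and A. G. Setti, "Estimates for functions of the Laplace operator on homogeneous trees," *Trans. Amer. Math. Soc.*, vol. 352, 2000.

[16] F. Gregorio and D. Mugnolo, "Bi-Laplacians on graphs and networks," arXiv:1712.07370, 2017.

[17] V. A. Liskevich and M. A. Perelmuter, "Analyticity of submarkovian semigroups," *Proc. Amer. Math. Soc.*, vol. 123, 1995.

[18] M. Haase, P. C. Kunstmann and H. Vogt, "On the numerical range of generators of symmetric $L_\infty$-contractive semigroups," arXiv:1603.08862, 2016.
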